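\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PD}[1]{\mathbb{S}^{#1}_{\succ 0}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the exact formula for the normalizing constants of Wishart distributions for graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian comparison of Gaussian graphical models rests on the normalizing constant of the $G$-Wishart distribution. Uhler, Lenkoski and Richards expressed this constant, for an arbitrary graph, as a series involving fractional powers of differential operators. Their derivation appeals to G{\aa}rding's analytic continuation and leaves convergence aside. We prove the formula by one change of variables, the Wishart and Gaussian integrals, and the exponential series of a nonnegative number. The proof also gives convergence, and it corrects a sign and a coefficient in the statement. The fractional powers turn out to be binomial series in ordinary derivatives.
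\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix an undirected graph $G=(V,E)$ on the vertices $V=\{1,\dots,p\}$. We write $\PD{p}$ for the real positive definite $p\times p$ matrices, and $\PD{p}(G)$ for those whose off-diagonal entries vanish outside $E$. For $A,B\subseteq V$, the subgraph induced by $A$ is $G_A$, and the block of a matrix $D$ with rows in $A$ and columns in $B$ is $D_{AB}$. The determinant of $D$ is written $|D|$ or $\det D$.

The Gaussian graphical model of $G$, introduced by Dempster \cite{Dempster}, consists of the normal distributions whose inverse covariance matrix $K$ lies in $\PD{p}(G)$. A conjugate prior was constructed for chordal graphs by Dawid and Lauritzen \cite{DL} and for all graphs by Roverato \cite{Roverato}; see also Atay-Kayis and Massam \cite{AM}. This prior is now called the $G$-Wishart distribution. Up to a reparametrization and a power of $2$, its normalizing constant is
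\begin{equation}
\label{eq:def}
I_G(\delta,D)=\int_{\PD{p}(G)}|K|^{\delta}\,e^{-\tr(KD)}\dd K,\qquad \delta>-1,\quad D\in\PD{p},
\end{equation}
where $\mathrm{d}K$ is Lebesgue measure on the $p+|E|$ free entries.

For the \emph{complete graph}, (\ref{eq:def}) is the classical integral of Wishart, Ingham and Siegel \cite[Theorems 2.1.11 and 2.1.12]{Muirhead}:
\begin{equation}
\label{eq:Siegel}
\int_{\PD{p}}|K|^{\delta}\,e^{-\tr(KD)}\dd K=\Gamma_p\big(\delta+\tfrac12(p+1)\big)\,|D|^{-(\delta+\frac12(p+1))},
\end{equation}
with $\Gamma_p(\alpha)=\pi^{p(p-1)/4}\prod_{i=0}^{p-1}\Gamma(\alpha-\tfrac12 i)$. For a \emph{chordal graph}, $I_G$ is a product of such integrals over the maximal cliques divided by a product over the separators \cite{DL}.

For \emph{general graphs}, the main theorem of Uhler, Lenkoski and Richards \cite[Theorem 3.3]{ULR} expresses $I_G$ through the constants of the graph that remains when a clique is deleted. Wong, Moffa and Kuipers \cite{WMK}, who describe that expression as a formal series, later found a different representation, as a Fourier integral over missing edges. We know of no proof of the series other than the original one.

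That proof takes a Schur complement, vectorizes a block of $K$ by means of a Kronecker product, and evaluates a Gaussian integral whose matrix is a rational function of the remaining block. The result is then turned into differential operators in two rounds, each with its own set of variables. The first round invokes G{\aa}rding's analytic continuation \cite{Garding}. The second expands an exponential entry by entry and integrates the resulting signed multiple series term by term. Both rounds need further justification: the operator raised to a fractional power is in general not the determinant treated in \cite{Garding}, and the multiple series need not converge absolutely (Example~\ref{ex:complete}).

We keep the Schur complement and the Gaussian integral of \cite{ULR}, whose one-column version is also familiar from block sampling \cite{Wang,Bhadra}. We combine them in coordinates where the matrix of the Gaussian integral is already the polynomial symbol of the operator in the theorem. The formula is then the exponential series of a single nonnegative quantity, integrated by Tonelli's theorem. The Kronecker product, the second set of variables, the interchange of a signed series with an integral, and G{\aa}rding's theory all drop out. The only special integrals used are (\ref{eq:Siegel}) and the Gaussian integral.

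Section~\ref{sec:frac} fixes the meaning of the fractional powers and computes them from ordinary derivatives. Section~\ref{sec:main} states the formula as Theorem~\ref{thm:main}, compares it with the statement in \cite{ULR}, works out two examples, and gives the proof. Some closing comments are in Section~\ref{sec:discussion}.

\section{Computing fractional powers of differential operators}
\label{sec:frac}

Let $A\subseteq V$, and let $\mathcal{C}=\PD{|A|}(G_A)$, a cone of dimension $N$, say. For a symmetric matrix $T$ indexed by $A$, put
$$
\frac{\partial}{\partial T}=\Big(\tfrac12(1+\delta_{ij})\frac{\partial}{\partial T_{ij}}\Big)_{i,j\in A},
\qquad\text{so that}\qquad
-\frac{\partial}{\partial T}\,e^{-\tr(LT)}=L\,e^{-\tr(LT)}
$$
for symmetric $L$. Here $\delta_{ij}$ is Kronecker's symbol. Our operators act on Laplace transforms
$$
f(T)=\int_{\mathcal{C}}w(L)\,e^{-\tr(LT)}\dd L
$$
that converge absolutely on a nonempty open set $\Omega\subseteq\PD{|A|}$.

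Multiplying $w$ by a polynomially bounded function preserves absolute convergence on $\Omega$. Indeed, every polynomial is $O(e^{\varepsilon\tr L})$ on $\mathcal{C}$, and if $T\in\Omega$ then $T-\varepsilon\Id\in\Omega$ for small $\varepsilon>0$. We may therefore differentiate under the integral sign, and for a polynomial $P$ and $\alpha=0,1,2,\dots$ we get
\begin{equation}
\label{eq:rule}
P\Big(-\frac{\partial}{\partial T}\Big)^{\alpha}f(T)=\int_{\mathcal{C}}P(L)^{\alpha}\,w(L)\,e^{-\tr(LT)}\dd L .
\end{equation}
If $P>0$ on $\mathcal{C}$, we use (\ref{eq:rule}) as the definition for every complex $\alpha$ at which the integral converges absolutely. This is unambiguous, since $f$ determines $w$ almost everywhere. It is the usual operational calculus of the Laplace transform (see \cite{SW} for a recent use in Wishart theory), and it is the rule that the proof in \cite{ULR} applies.

In \cite{ULR} a fractional power is described as an analytic continuation of the integer powers. The next proposition shows that (\ref{eq:rule}) is such a continuation, and that it can be computed from derivatives of $f$ alone. It is not needed in the proof of Theorem~\ref{thm:main}. Recovering fractional moments from integer moments by the binomial series is a known device; see \cite{NPPT}, and \cite[Section 14]{Zhao} for moments of principal minors. We write $(\beta)_n=\beta(\beta+1)\cdots(\beta+n-1)$.

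\begin{prop}
\label{prop:binomial}
Let $w$ be homogeneous of degree $\nu-N$ and not almost everywhere zero. Let $P$ be a homogeneous polynomial of degree $k$ that is positive on $\mathcal{C}$. Suppose that $T\in\Omega$, that $\beta>0$, and that (\ref{eq:rule}) converges absolutely for $\alpha=-\beta$. Take $c$ so large that $P(L)\le c\,(\tr(LT))^k$ on $\mathcal{C}$, and set
$$
g(\alpha)=\frac{P(-\partial/\partial T)^{\alpha}f(T)}{c^{\alpha}\,\Gamma(\nu+k\alpha)} .
$$
Then $g$ is bounded and continuous for $\re\alpha\ge-\beta$, holomorphic for $\re\alpha>-\beta$, and
\begin{equation}
\label{eq:binomial}
g(-\beta)=\sum_{n=0}^{\infty}\frac{(\beta)_n}{n!}\sum_{l=0}^{n}(-1)^l\binom{n}{l}\,g(l).
\end{equation}
\end{prop}

\begin{proof}
Write $L=t\Theta$ with $t=\tr(LT)$, so that $\mathrm{d}L=t^{N-1}\dd t\dd\Theta$ for a measure $\mathrm{d}\Theta$ on the slice $\tr(\Theta T)=1$. The hypothesis forces $\nu-k\beta>0$, and the integral over $t$ in (\ref{eq:rule}) is $\Gamma(\nu+k\alpha)$. Hence $g(\alpha)=\int u^{\alpha}w\dd\Theta$, where $u=P(\Theta)/c\in(0,1]$ and $u^{-\beta}|w|$ is integrable. The function $u^{-\beta}$ dominates $|u^{\alpha}|$ for $\re\alpha\ge-\beta$. It also dominates the partial sums of the series $u^{-\beta}=\sum_n(\beta)_n(1-u)^n/n!$. All the assertions follow by dominated convergence.
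\end{proof}

A bounded holomorphic function on $\re\alpha>-\beta$ that vanishes at $0,1,2,\dots$ is identically zero, by Carlson's theorem \cite[Section 5.8]{Titchmarsh}. So (\ref{eq:rule}) is the only continuation of the integer powers for which $g$ is bounded.

\section{Computing $I_G(\delta,D)$ for general graphs}
\label{sec:main}

Split $V$ into nonempty sets $A$ and $B$ with $G_B$ complete. List the edges between the two sets as $(a_1,b_1),\dots,(a_m,b_m)$, where $a_r\in A$ and $b_r\in B$, and let $d\in\R^m$ have entries $d_r=D_{a_rb_r}$. For a symmetric matrix $L$ indexed by $A$, define
\begin{equation}
\label{eq:M}
M(L)=\big(D_{b_rb_s}\Cof_{a_ra_s}(L)\big)_{r,s=1}^{m},
\qquad
\partial=M\Big(-\frac{\partial}{\partial T}\Big).
\end{equation}
Here $\Cof_{ij}$ denotes a cofactor, and an empty determinant equals $1$. The proof below shows that $M(L)$ is positive definite whenever $L$ is, so the powers of $\det\partial$ are defined by (\ref{eq:rule}).

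\begin{thm}[Uhler, Lenkoski and Richards]
\label{thm:main}
For $\delta>-1$ and $D\in\PD{p}$, the integral $I_G(\delta,D)$ is finite, and
\begin{equation}
\label{eq:main}
\begin{aligned}
I_G(\delta,D)={}&\pi^{m/2}\,\Gamma_{|B|}\big(\delta+\tfrac12(|B|+1)\big)\,|D_{BB}|^{-(\delta+\frac12(|B|+1))}\\
&\cdot(\det\partial)^{-1/2}\sum_{n=0}^{\infty}\ \sum_{j_{..}=n}(\det\partial)^{-n}
\bigg(\prod_{1\le r\le s\le m}\frac{(2-\delta_{rs})^{j_{rs}}}{j_{rs}!}\,\big(d_rd_s\Cof_{rs}\partial\big)^{j_{rs}}\bigg)\\
&\qquad\qquad\cdot I_{G_A}\big(\delta+\tfrac12m+n,\,T\big)\,\Big|_{T=D_{AA}} .
\end{aligned}
\end{equation}
The inner sum runs over nonnegative integers $(j_{rs})_{r\le s}$ with total $j_{..}=n$. The series in $n$ has nonnegative terms and converges for $T$ near $D_{AA}$, and $(\det\partial)^{-1/2}$ may be applied to it term by term.
\end{thm}

Since $B$ can always be a single vertex, the theorem reduces any graph, step by step, to a complete one. When $(\det\partial)^{-1/2}$ is applied term by term, every fractional power in (\ref{eq:main}) acts on the transform of a homogeneous function, and so is given by (\ref{eq:binomial}).

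Theorem~\ref{thm:main} is Theorem 3.3 of \cite{ULR}, where the variable $T$ is called $U_{AA}$ under the sum and $T_{AA}$ outside it. We have made three amendments to the statement in the arXiv version of that paper.
\begin{enumerate}
\item[(i)] The operator there contains $-\Cof(\partial/\partial T)$ where (\ref{eq:M}) has $\Cof(-\partial/\partial T)$. The two agree when $|A|$ is even and differ in sign when $|A|$ is odd.
\item[(ii)] The coefficient there is $1+\delta_{rs}$ in place of $2-\delta_{rs}$.
\item[(iii)] No order of summation is given there. We sum by total degree.
\end{enumerate}
Example~\ref{ex:complete} shows that each amendment is needed. First we record the case of the identity matrix, which is \cite[Corollary 3.4]{ULR} with the determinant and its exponent restored.

\begin{cor}
\label{cor:identity}
For $\delta>-1$, and with $\partial$ formed from $D=\Id_p$,
$$
I_G(\delta,\Id_p)=\pi^{m/2}\,\Gamma_{|B|}\big(\delta+\tfrac12(|B|+1)\big)\,(\det\partial)^{-1/2}\,I_{G_A}\big(\delta+\tfrac12m,\,T\big)\,\Big|_{T=\Id_{|A|}} .
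$$
\end{cor}

\begin{example}
\label{ex:complete}
Let $G$ be complete, $A=\{1\}$ and $D_{11}=1$. Then $m=p-1$, the matrix $\partial=D_{BB}$ is constant, and $I_{G_A}(\alpha,1)=\Gamma(\alpha+1)$. With $q=d^TD_{BB}^{-1}d$ and $\gamma=\delta+\frac12(p+1)$, the last two lines of (\ref{eq:main}) become
$$
|D_{BB}|^{-1/2}\sum_{n=0}^{\infty}\frac{\Gamma(\gamma+n)}{n!}\,q^n=|D_{BB}|^{-1/2}\,\Gamma(\gamma)\,(1-q)^{-\gamma}.
$$
Since $|D|=|D_{BB}|(1-q)$, we recover (\ref{eq:Siegel}).

For $p=2$, the other sign in (i) would introduce a factor $(-1)^{-1/2}$, and the other coefficient in (ii) would replace $q$ by $2q$. For (iii), take $p=3$ and let $D$ have unit diagonal and all other entries equal to $\rho\in(\frac12,1)$. Taking absolute values of the individual terms in (\ref{eq:main}) replaces $q=2\rho^2/(1+\rho)$ by $2\rho^2/(1-\rho)>1$. So the multiple series does not converge absolutely.
\end{example}

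\begin{example}
\label{ex:G5}
The non-chordal graph $G_5$ of \cite{ULR} has edges $12$, $23$, $14$, $15$, $34$, $35$ and $45$. Take $A=\{1,2\}$, $B=\{3,4,5\}$ and $D=\Id_5$, so that $M(L)=\diag(L_{11},L_{22},L_{22})$. For diagonal $T$, (\ref{eq:Siegel}) gives
$$
I_{G_A}(\delta+\tfrac32,T)=\Gamma_2(\delta+3)\,(T_{11}T_{22})^{-(\delta+3)} .
$$
Thus $L_{11}$ and $L_{22}$ are independent gamma variables of shape $\delta+3$ under the density proportional to $|L|^{\delta+3/2}e^{-\tr L}$. By (\ref{eq:rule}),
$$
(\det\partial)^{\alpha}\,I_{G_A}(\delta+\tfrac32,T)\Big|_{T=\Id_2}
=\Gamma_2(\delta+3)\,\frac{\Gamma(\delta+3+\alpha)\,\Gamma(\delta+3+2\alpha)}{\Gamma(\delta+3)^2}.
$$
This is the continuation chosen in \cite[Example 3.5]{ULR}. At $\alpha=-\frac12$, Corollary~\ref{cor:identity} yields the value found there:
$$
I_{G_5}(\delta,\Id_5)=\pi^{7/2}\,\frac{\Gamma(\delta+1)\,\Gamma(\delta+\frac32)\,\Gamma(\delta+2)^2\,\Gamma(\delta+\frac52)^2}{\Gamma(\delta+3)} .
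$$
\end{example}

It remains to prove the theorem and its corollary.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $x\in\R^m$, let $X$ be the $A\times B$ matrix with $x_r$ in position $(a_r,b_r)$ and zeros elsewhere. Write
\begin{equation}
\label{eq:coordinates}
K=\begin{pmatrix}L&|L|^{1/2}X\\ |L|^{1/2}X^T& S+|L|\,X^TL^{-1}X\end{pmatrix},
\qquad L\in\mathcal{C},\quad x\in\R^m,\quad S\in\PD{|B|}.
\end{equation}
The Schur complement of $L$ is $S$, and $G_B$ is complete, so this parametrizes $\PD{p}(G)$ bijectively, with $|K|=|L|\,|S|$. The Jacobian matrix is block triangular, with determinant $|L|^{m/2}$. Since $|L|L^{-1}$ is the cofactor matrix of $L$, we have $|L|\tr(D_{BB}X^TL^{-1}X)=x^TM(L)x$. Hence $M(L)$ is positive definite, and
$$
\tr(KD)=\tr(LD_{AA})+\tr(SD_{BB})+x^TM(L)x+2|L|^{1/2}d^Tx .
$$
Put $P=\det M(L)$ and
$$
Q=P\cdot d^TM(L)^{-1}d=\sum_{r\le s}(2-\delta_{rs})\,d_rd_s\Cof_{rs}M(L)\ \ge\ 0 .
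$$
Integrate over $S$ by (\ref{eq:Siegel}), and over $x$ by the Gaussian integral
$\int e^{-x^TMx-2v^Tx}\dd x=\pi^{m/2}|M|^{-1/2}e^{v^TM^{-1}v}$.
With $\kappa$ the constant on the first line of (\ref{eq:main}), Tonelli's theorem gives
\begin{align}
I_G(\delta,D)&=\kappa\int_{\mathcal{C}}P^{-1/2}\,e^{|L|Q/P}\,|L|^{\delta+m/2}\,e^{-\tr(LD_{AA})}\dd L\label{eq:integral}\\
&=\kappa\sum_{n=0}^{\infty}\int_{\mathcal{C}}P^{-1/2}\,P^{-n}\,\frac{Q^n}{n!}\;|L|^{\delta+m/2+n}\,e^{-\tr(LD_{AA})}\dd L .\label{eq:series}
\end{align}
By (\ref{eq:rule}), the factors $P$ and $\Cof_{rs}M(L)$ act as $\det\partial$ and $\Cof_{rs}\partial$ on $I_{G_A}(\delta+\frac12m+n,T)$. Expanding $Q^n/n!$ by the multinomial theorem therefore turns (\ref{eq:series}) into (\ref{eq:main}), with $(\det\partial)^{-1/2}$ applied term by term, provided the integrals converge.

We check convergence by induction on $p$. For $p=1$, $I_G$ is a gamma integral, so we may assume that $I_{G_A}(\delta,\cdot)$ is finite on $\PD{|A|}$. Let $\Lambda=|L|M(L)^{-1}$, and let $\lambda$ be the least eigenvalue of $D_{BB}$. Then
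$$
x^T\Lambda^{-1}x=\tr(D_{BB}X^TL^{-1}X)\ \ge\ \lambda\,x^Tx/\tr L,
$$
so the entries of $\Lambda$ are at most $(\tr L)/\lambda$ in absolute value. The term indexed by $(j_{rs})$ is a constant times the Laplace transform of $|L|^{\delta}|\Lambda|^{1/2}\prod\Lambda_{rs}^{j_{rs}}$. This function is $|L|^\delta$ times a polynomially bounded one, so its transform converges absolutely for all $T\in\PD{|A|}$. For $D=\varepsilon\Id_p$ only the term $n=0$ is present. Hence $I_G(\delta,D)\le I_G(\delta,\varepsilon\Id_p)<\infty$, where $\varepsilon$ is the least eigenvalue of $D$.

In particular, (\ref{eq:integral}) remains finite when $D_{AA}$ is replaced by any nearby $T$. As $P^{1/2}$ is polynomially bounded, all these integrals also converge without the factor $P^{-1/2}$. So the series in (\ref{eq:main}) converges near $D_{AA}$, by Tonelli's theorem, to the Laplace transform of $e^{|L|Q/P}|L|^{\delta+m/2}$. Applying $\kappa(\det\partial)^{-1/2}$ to this sum and setting $T=D_{AA}$ gives (\ref{eq:integral}).
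\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:identity}]
If $D=\Id_p$ then $d=0$, and only the term $n=0$ of (\ref{eq:main}) remains.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Each part of the formula of Uhler, Lenkoski and Richards can be read off from the coordinates (\ref{eq:coordinates}). The block $S$ gives the multivariate gamma function, the Jacobian gives the shift $\frac12m$, and the Gaussian integral over $x$ gives $(\det\partial)^{-1/2}$ together with the exponential whose expansion is the series. Completeness of $G_B$ is used only to let $S$ range over the whole positive definite cone, independently of $L$ and $x$.

Together with Proposition~\ref{prop:binomial}, the theorem expresses $I_G$ by convergent series in ordinary derivatives of the constants of a smaller graph. We make no claim that these series are efficient to compute. For numerical work, the Fourier and Monte Carlo methods of \cite{WMK,AM} remain the natural tools. It would be of interest to know for which graphs and cliques the nested series collapse to a single one.

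\end{document}
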